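\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the 0--1 law for VRRW]
{A short proof of the 0--1 law for weakly vertex-reinforced random walk on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schapira proved that vertex-reinforced random walk on $\Z$ with weight of order
$k^\alpha$, $0\le\alpha<1/2$, is either almost surely recurrent or almost surely
transient. We give a short proof, with no monotonicity assumption on the weight.
It rests on one estimate: the expected log-ratio of the local times at
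neighbouring sites is uniformly bounded. A one-site supermartingale shows that
the supremum $D$ of these expectations satisfies $D\le C+2\alpha D$. The argument
extends to some weights of no fixed order, including all weights lying between a
positive constant and a multiple of $(k+1)^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a weight $w:\{0,1,2,\dots\}\to(0,\infty)$. Vertex-reinforced random walk on
$\Z$, a model going back to Pemantle \cite{P}, is defined by $X_0=0$ and
\[
\PP(X_{n+1}=x\pm1\mid\F_n)=\frac{w(Z_n(x\pm1))}{w(Z_n(x-1))+w(Z_n(x+1))}
\qquad\text{on }\{X_n=x\}.
\]
Here $\F_n=\sigma(X_0,\dots,X_n)$, and $Z_n(x)=\#\{t\le n:X_t=x\}$ is the local
time. Let $\Rec$ be the event that every site is visited infinitely often, and
$\Tr$ the event that every site is visited finitely often.

\begin{theorem}[Schapira \cite{Sch}]\label{main}
Let $0\le\alpha<1/2$, and suppose that $w(k)/(k+1)^\alpha$ is bounded above and
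below by positive constants. Then $\PP(\Rec)=1$ or $\PP(\Tr)=1$.
\end{theorem}

\subsection*{Previous work}
For weights of order $k^\alpha$ with $\alpha<1$, Volkov \cite{V} showed that the
set of sites visited infinitely often is a.s.\ empty or infinite. Schapira proved
Theorem~\ref{main} by a ``domino principle'': a large imbalance between the local
times of two neighbours forces a larger one at the next pair. His proof has two
nested inductions. The inner one is a bootstrap over many time scales, with a
large deviation bound at each scale. The outer one runs over infinitely many
sites, with tuned sequences of exponents and errors.

For \emph{nondecreasing} weights the walk is known to be recurrent. Chen and
Kozma \cite{CK} proved this for weights of order $k^\alpha$, $\alpha<1/2$, taking
Schapira's theorem and estimates as input. Singh \cite{Si} gave an independent
proof for all nondecreasing $w(k)=o(k^\alpha)$, $\alpha<1/2$. He uses a
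recursively defined martingale and a deterministic minimisation lemma, proved by
a multiscale rearrangement. Both arguments use monotonicity, so neither gives
Theorem~\ref{main} in full.

\subsection*{What is new}
We replace both of Schapira's inductions by a single expectation bound,
Lemma~\ref{key}. No scales, large deviation bounds or tuned parameters are
needed. The proof of Theorem~\ref{main} is contained in Sections \ref{s:key}
and~\ref{s:main}. Its only outside inputs are optional stopping, Jensen's
inequality, Fatou's lemma and L\'evy's 0--1 law. The saving comes from proving
only a logarithmic moment bound, which is all the theorem needs, where
\cite{Sch} proves a stretched-exponential tail bound.

Section~\ref{s:more} is not needed for Theorem~\ref{main}. It extends the 0--1
law to weights not covered by \cite{Sch,CK,Si}, and it recovers the theorem of
Chen and Kozma.

We borrow the following ideas, and prove everything we use about them. Passing an
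imbalance from one pair of sites to the next is Schapira's idea, as is the path
shift in Step~3 below \cite[Lemma 2.1]{Sch}. The sums $A_n$ and $B_n$ are those
used by Tarr\`es \cite{T1,T2} for linear weights. Statement \eqref{liminf}
appears in \cite{CK}, where it is deduced from Schapira's tail bound.

\section{Neighbouring local times are comparable}\label{s:key}

Multiplying $w$ by a constant does not change the walk, so we may assume that
\[
2(k+1)^\alpha\le w(k)\le K(k+1)^\alpha\qquad(k\ge0).
\]
Write $z_n(x)=1+Z_n(x)$ and $\log^+u=\max(\log u,0)$.

\begin{lemma}\label{key}
For every bounded stopping time $\tau$ and all $x,y\in\Z$ with $|x-y|=1$,
\[
\E\log^+\frac{z_\tau(x)}{z_\tau(y)}\le L:=\frac{\log(8K)}{1-2\alpha}.
\]
\end{lemma}

\begin{proof}
By reflection we may take $y=x-1$. Put $a_t=w(Z_t(x-1))$, $b_t=w(Z_t(x+1))$ and
\[
A_n=\sum_{t<n}\frac{\one\{X_t=x\}}{a_t+b_t},\qquad
B_n=\sum_{t<n}\frac{\one\{X_t=x,\ X_{t+1}=x-1\}}{a_t},\qquad
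S_n=e^{A_n-2B_n}.
\]
Then $S$ is a supermartingale. Indeed, $S_{n+1}=S_n$ if $X_n\ne x$. If $X_n=x$,
then, since $e^{-2/a}\le1-1/a$ for $a\ge2$,
\[
\E\Big[\frac{S_{n+1}}{S_n}\Bigm|\F_n\Big]
=e^{1/(a_n+b_n)}\,\frac{a_ne^{-2/a_n}+b_n}{a_n+b_n}
\le e^{1/(a_n+b_n)}\Big(1-\frac1{a_n+b_n}\Big)\le1 .
\]
Hence $\E S_\tau\le1$.

Let $\ell,m,r$ be the values of $z_\tau$ at $x-1,\,x,\,x+1$. Each jump counted in
$B_\tau$ increases the local time at $x-1$, so
\[
B_\tau\le\sum_{k<\ell}\frac1{w(k)}\le\frac{\ell^{1-\alpha}}{2(1-\alpha)}
\le\ell^{1-\alpha}.
\]
The sum $A_\tau$ has at least $m-2$ nonzero terms, and each has denominator at
most $2K\max(\ell,r)^\alpha$. Therefore
\[
\frac{m-2}{2K\max(\ell,r)^\alpha}\le A_\tau=2B_\tau+\log S_\tau
\le(2+S_\tau)\,\ell^{1-\alpha}.
\]
As $K,\ell\ge1$, this gives
\begin{equation}\label{three}
m\le2K(3+S_\tau)\,\ell^{1-\alpha}\max(\ell,r)^\alpha .
\end{equation}
Divide by $\ell$ and take logarithms. Since
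$\log^+(r/\ell)\le\log^+(m/\ell)+\log^+(r/m)$, we get
\[
\log^+\frac m\ell\le\log\big(2K(3+S_\tau)\big)
+\alpha\log^+\frac m\ell+\alpha\log^+\frac rm ,
\]
where we may write $\log^+$ on the left because the right side is nonnegative.

Now let $D(x)=\E\log^+\big(z_\tau(x)/z_\tau(x-1)\big)$. Taking expectations, and
using Jensen's inequality and $\E S_\tau\le1$, we find
\[
D(x)\le\log(8K)+\alpha D(x)+\alpha D(x+1)\qquad\text{for every }x\in\Z .
\]
Thus $D=\sup_xD(x)$ satisfies $D\le\log(8K)+2\alpha D$. Also $D$ is finite,
because $\tau\le N$ implies $D\le\log(N+2)$. Since $2\alpha<1$, it follows that
$D\le L$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

\noindent\textbf{Step 1: $\PP(\Rec\cup\Tr)=1$.}
If $x$ is visited infinitely often and its neighbour $y$ is not, then
$z_n(x)/z_n(y)\to\infty$. By Lemma~\ref{key} with $\tau=n$ and Fatou's lemma,
this has probability zero. So a.s.\ either all sites or none are visited
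infinitely often.

\medskip\noindent\textbf{Step 2: the local time behind a new site.}
For $x\ge1$, let $T_x\le\infty$ be the hitting time of $x$, and let $V_x$ be the
number of visits to $x-1$ before $T_x$. At time $\tau=T_x\wedge n$ we have
$z_\tau(x)\le2$, so Lemma~\ref{key} gives $\E\log z_\tau(x-1)\le L+\log2$.
Letting $n\to\infty$, Fatou's lemma gives $\E\log(1+V_x)\le L+\log2$. By Fatou's
lemma again,
\begin{equation}\label{liminf}
\liminf_{x\to\infty}V_x<\infty\qquad\text{a.s.}
\end{equation}

\smallskip
Let $q=\PP(X_n>0\text{ for all }n\ge1)$. The last two steps use the following
\emph{locality} property, which is immediate from the definition of the walk: the
transition rule is translation invariant, and steps from sites in $(x,\infty)$
depend only on the local times in $[x,\infty)$.

\medskip\noindent\textbf{Step 3: if $\PP(\Tr)>0$, then $q>0$.}
On $\Tr$ the walk tends to $+\infty$ or to $-\infty$, so by symmetry
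$\PP(X_n\to+\infty)>0$. There are countably many finite paths. Hence there is a
path $\gamma=(\gamma_0,\dots,\gamma_N)$ such that, with positive probability, $X$
starts with $\gamma$ and $X_n>0$ for all $n\ge N$. Consider the path
\[
\gamma'=(0,1,\dots,N,\ N+\gamma_1,\dots,N+\gamma_N).
\]
It is positive after time $0$, because $\gamma_N>0$ forces $\gamma_i>-N$ for all
$i$. Its endpoint and its local times on $[N,\infty)$ are the translates by $N$
of those of $\gamma$ on $[0,\infty)$. By locality,
\[
\PP(X_n>N\ \forall n\ge2N\mid X\text{ starts with }\gamma')
=\PP(X_n>0\ \forall n\ge N\mid X\text{ starts with }\gamma)>0 .
\]
Since $w>0$, the walk starts with $\gamma'$ with positive probability. Thus
$q>0$.

\medskip\noindent\textbf{Step 4: if $q>0$, then $\PP(\Rec)=0$.}
At time $T_x$ the local times on $[x,\infty)$ are $(1,0,0,\dots)$, just as on
$[0,\infty)$ at time $0$. The next step is to the right with probability
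$w(0)/(w(0)+w(V_x))$. Given this step, by locality, the walk never returns to $x$
with probability $\PP(X_n>0\ \forall n\ge1\mid X_1=1)=2q$. Hence
\[
\PP(\Rec^c\mid\F_{T_x})\ge\frac{2q\,w(0)}{w(0)+w(V_x)}
\qquad\text{on }\{T_x<\infty\}.
\]
On $\Rec$ the times $T_x$ are finite and tend to infinity. So by L\'evy's 0--1
law, the left side tends to $0$ a.s.\ on $\Rec$ as $x\to\infty$. By
\eqref{liminf}, the right side a.s.\ does not tend to $0$. Therefore
$\PP(\Rec)=0$.

\medskip
By Steps 3 and 4, one of the events $\Rec$ and $\Tr$ has probability zero. By
Step~1, the other has probability one. \qed

\section{Two complements}\label{s:more}

The same proof allows different exponents in the upper and lower bounds on $w$.

\begin{theorem}\label{ext}
Let $0<\alpha<1/2$ and $0\le\beta\le\alpha$ satisfy $4\alpha(1-\beta)\le1$.
Suppose that $c(k+1)^\beta\le w(k)\le C(k+1)^\alpha$ for some $c,C>0$ and all
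$k\ge0$. Then $\PP(\Rec)=1$ or $\PP(\Tr)=1$. In particular, this holds whenever
$c\le w(k)\le C(k+1)^{1/4}$.
\end{theorem}

\begin{proof}
Normalise so that $2(k+1)^\beta\le w(k)\le K(k+1)^\alpha$, and follow the proof
of Lemma~\ref{key}. Now $B_\tau\le\ell^{1-\beta}$, so \eqref{three} holds with
$\ell^{1-\beta}$ in place of $\ell^{1-\alpha}$. Raise it to the power
$4\alpha\le2$, use $\ell^{4\alpha(1-\beta)}\le\ell$, and divide by
$\ell m^{2\alpha}$:
\[
\frac{m^{2\alpha}}{\ell}\le\big(2K(3+S_\tau)\big)^2
\Big(\frac{\max(\ell,r)^{2\alpha}}{m}\Big)^{2\alpha}.
\]
If the left side exceeds $1$, then $\ell<m$, and so $\ell^{2\alpha}/m<1$. Hence
in all cases
\[
\log^+\frac{m^{2\alpha}}\ell\le2\log\big(2K(3+S_\tau)\big)
+2\alpha\log^+\frac{r^{2\alpha}}m .
\]
Take expectations and the supremum over $x$ as before. Together with reflection,
this gives $\E\log^+\big(z_\tau(x)^{2\alpha}/z_\tau(y)\big)\le2L$ whenever
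$|x-y|=1$. Since $\alpha>0$, this bound can replace Lemma~\ref{key} in Steps 1
and~2. The constant $L+\log2$ in Step~2 becomes $(2L+\log2)/(2\alpha)$. Steps 3
and~4 are unchanged.
\end{proof}

For monotone weights, the supermartingale of Chen and Kozma, which they adapted
from Davis \cite{D}, decides between the two alternatives. We repeat their
argument, so that recurrence too has a short self-contained proof.

\begin{corollary}[\cite{CK,Si}]
If $w$ is as in Theorem~\ref{main} or Theorem~\ref{ext} and is nondecreasing,
then $\PP(\Rec)=1$.
\end{corollary}

\begin{proof}
For $v\ge0$ let
\[
H_n(v)=\sum_{0\le j<v}\frac1{w(Z_n(j))\,w(Z_n(j+1))}.
\]
When $X_n>0$, the transition rule gives $\E[H_n(X_{n+1})\mid\F_n]=H_n(X_n)$.
Monotonicity of $w$ gives $H_{n+1}\le H_n$. So, given $X_1=1$, the process
$(H_n(X_n))_{n\ge1}$ stopped at the first return to $0$ is a nonnegative
supermartingale, and it converges a.s.

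On the event $\{X_n>0\ \forall n\ge1\}$, Step~1 shows that a.s.\ every $T_x$ is
finite. For $x\ge2$, the increment of the process at time $T_x$ is
$1/(w(V_x)w(1))$. By \eqref{liminf}, these increments a.s.\ do not tend to $0$.
Hence $q=0$. Step~3 now gives $\PP(\Tr)=0$, and Step~1 gives $\PP(\Rec)=1$.
\end{proof}

\end{document}
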